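\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,mathtools,hyperref}

\title[X-ray transform for $C^2$ metrics]{Injectivity of the X-ray transform on measures for simple $C^2$ metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\MO}{MO}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\dive}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

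\begin{abstract}
We show that the geodesic X-ray transform of a simple manifold with a $C^2$ metric is injective on finite measures, and hence on $L^p$ for $1\le p\le\infty$, in every dimension. The best earlier result needed a $C^{5,\alpha}$ metric and $p>1$. Our theorem also covers $C^{1,1}$ metrics whose second derivatives have vanishing mean oscillation along geodesics. For an arbitrary simple $C^{1,1}$ metric we obtain injectivity on $H^{1/2-\delta}$ for some $\delta>0$. We gain regularity by transporting frequency-localized kernels along the linearized geodesic flow, and we finish with a mollified Pestov identity.
\end{abstract}

\maketitle

\section{Introduction}

We prove that the geodesic X-ray transform $I$ of a simple manifold $(M,g)$ with $g\in C^2$ is injective on finite measures (Theorem~\ref{thm:measures}). Ilmavirta, Kykk\"anen and Lam~\cite{IKL} obtained injectivity on $L^2$ for $g\in C^{n+8}$, where $n=\dim M$. Kirkkopelto, Manu and Salo~\cite{KMS} improved this to $g\in C^{5,\alpha}$ and $L^p$ with $1<p<\infty$. Both articles invert the normal operator $I^*I$ modulo a smoothing error, conclude that a function in the kernel is Lipschitz, and then apply the uniqueness theorem of~\cite{IK}.

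When $g\in C^2$, the Schwartz kernel of $I^*I$ is in general only continuous off the diagonal, and we do not use it. Our argument still has a regularity step and a uniqueness step, but both concern the transport equation in phase space. The first step gives the solution almost one derivative. This is slightly less than the Pestov identity requires, and the second step closes the gap.

\subsection{Main results}

For $h\in L^\infty(M)$ let $\MO_rh(x)$ be the mean of $\abs{h-\bar h}$ over $B(x,r)\cap M$, where $\bar h$ is the mean of $h$ over that set. For a metric $g\in C^{1,1}$ we consider the condition
\begin{equation}
\label{eq:V}
\tag{V}
\lim_{r\to0}\ \sup_\gamma\int_\gamma\MO_r(\partial^2g)\,\der t=0,
\end{equation}
where $\gamma$ runs over the unit speed geodesics of $M$. It holds if $g\in C^2$, if $\partial^2g\in L^\infty\cap\mathrm{VMO}$, and if $g\in C^{1,1}$ is $C^2$ away from finitely many strictly convex interfaces (Remark~\ref{rem:V}).

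A measure in the kernel of $I$ produces what we call a \emph{null solution}. This is a measure $u(x,v)$ supported over $M$ and homogeneous of degree $-1$ in $v$ whose derivative along the geodesic flow does not depend on $v$. Section~\ref{sec:prelim} contains the precise definitions. The two steps of the proof are as follows.

\begin{theorem}
\label{thm:regularity}
Let $(M,g)$ be simple, and suppose that $g\in C^{1,1}$ satisfies~\eqref{eq:V}. Then every null solution belongs to $H^s_\loc(\{v\ne0\})$ for all $s<1$.
\end{theorem}

\begin{proposition}
\label{prop:vanishing}
For every simple $(M,g)$ with $g\in C^{1,1}$ there is $\delta\in(0,\frac12]$ such that every null solution in $H^{1-\delta}_\loc(\{v\ne0\})$ vanishes for $v\ne0$.
\end{proposition}

Together they give our main theorem.

\begin{theorem}
\label{thm:measures}
Let $(M,g)$ be a simple manifold of dimension $n\ge2$. Suppose that $g\in C^2$, or more generally that $g\in C^{1,1}$ satisfies~\eqref{eq:V}. Then $I$ is injective on finite Borel measures on $M$, and in particular on $L^p(M)$ for $1\le p\le\infty$.
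\end{theorem}

Without~\eqref{eq:V} we need some regularity of the unknown function.

\begin{theorem}
\label{thm:c11}
For every simple $(M,g)$ with $g\in C^{1,1}$ there is $\delta>0$ such that $I$ is injective on $H^{1/2-\delta}(M)$.
\end{theorem}

This space contains the bounded functions of bounded variation, so the unknown may have jumps.

Geodesics of a $C^{1,\alpha}$ metric with $\alpha<1$ can branch~\cite{Hartman}, so on the H\"older scale only the endpoint $C^{1,1}$ is left. The best possible statement would be injectivity on $L^2$, or on measures, for \emph{every} simple $C^{1,1}$ metric. We neither prove nor disprove it. Remark~\ref{rem:open} explains where our proof stops.

\subsection{Related results}

For smooth simple metrics, injectivity goes back to the energy method of Mukhometov~\cite{Muk}, and ellipticity of the normal operator extends it to rough functions; see~\cite{PSUbook}. The results closest to ours are those of~\cite{IKL,KMS} quoted above. For simple $C^{1,1}$ metrics, Ilmavirta and Kykk\"anen proved injectivity on Lipschitz functions~\cite{IK}, and they treated tensor fields under a curvature sign condition in~\cite{IK2}. Injectivity on $L^2$ at this regularity was known for spherically symmetric manifolds satisfying the Herglotz condition~\cite{dHI}.

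Several of our tools are borrowed. Defining rough simplicity through the index form is the idea of~\cite{IK}. Moving wave packets along a flow is a standard way to handle $C^{1,1}$ coefficients, as in Smith's parametrix~\cite{Smith}, and freezing VMO coefficients is familiar from elliptic theory~\cite{CFL}. The proof of Proposition~\ref{prop:vanishing} combines the commutator of DiPerna and Lions~\cite{DL} with an absorption argument in the spirit of the theory of very weak solutions~\cite{IS}. Lemma~\ref{lem:average} adapts the commutator method for velocity averages of~\cite{JLT,AL}.

\section{Preliminaries}
\label{sec:prelim}

This section fixes the geometry and the norms, reduces the problem to null solutions, and records the form of the Pestov identity that we need.

\subsection{Simple manifolds}

Let $M$ be the closed unit ball of $\R^n$, $n\ge2$, with a metric $g\in C^{1,1}(M)$. We write $z=(x,v)$ for tangent vectors. The geodesic vector field is
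\[
X=v\cdot\nabla_x+F\cdot\nabla_v,\qquad F(x,v)=-\Gamma(x)(v,v),
\]
and the Christoffel symbols $\Gamma$ are Lipschitz. The flow $\varphi_t$ is locally Lipschitz. It preserves $\abs{v}_g$ and the Liouville measure $\det g\,\der x\,\der v$, to which the phrase ``almost every geodesic'' refers.

Along almost every geodesic $\gamma$, the function $\Gamma$ is differentiable at $\gamma(t)$ for almost every $t$. The curvature operator $\mathcal RW=\mathrm{Riem}(W,\dot\gamma)\dot\gamma$ is then bounded and symmetric. For unit speed $\gamma$ we set
\[
\Ind_\gamma(W)=\int_\gamma\big(\abs{D_tW}_g^2-\jap{\mathcal RW,W}_g\big)\,\der t.
\]

\begin{definition}
\label{def:simple}
We call $(M,g)$ \emph{simple} if
\begin{enumerate}
\item $\partial M$ has positive definite second fundamental form,
\item every geodesic leaves $M$ in finite time, and
\item there is $c>0$ such that $\Ind_\gamma(W)\ge c\norm{W}_{L^2}^2$ for almost every maximal geodesic $\gamma$ and all vector fields $W\in H^1_0$ along $\gamma$.
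\end{enumerate}
\end{definition}

If $g\in C^2$, then (3) is equivalent to the absence of conjugate points. Indeed, the first Dirichlet eigenvalue of the Jacobi operator depends continuously on $\gamma$ and is large for short geodesics. Thus for $g\in C^2$ we recover the definition of~\cite{IKL}, and the manifolds of~\cite{KMS} are included. For $g\in C^{1,1}$, condition (3) is the positivity condition of~\cite{IK}, stated one geodesic at a time.

\begin{remark}
\label{rem:V}
Condition~\eqref{eq:V} holds if $g\in C^{1,1}$ is $C^2$ outside a closed set $\Sigma$ that every geodesic meets in a null set of times. The time spent in the closed $r$-neighbourhood of $\Sigma$ is upper semicontinuous in $\gamma$ and decreases to zero with $r$. By Dini's theorem it does so uniformly. Away from $\Sigma$ the function $\partial^2g$ is uniformly continuous.
\end{remark}

By Whitney's theorem~\cite[Chapter VI]{Stein} we extend $g$ to a $C^{1,1}$ metric on $\R^n$ that is smooth outside $M$ and Euclidean outside a compact set. We use full balls in $\MO_r$ for the extension.

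\begin{lemma}
\label{lem:extension}
Let $(M,g)$ be simple. For small $r_0>0$ the ball $M_1=\{\abs x\le1+r_0\}$ is simple, its geodesics meet $M$ in connected sets, and
\begin{equation}
\label{eq:index}
\Ind_\gamma(W)\ge c\norm{D_tW}_{L^2}^2,\qquad W\in H^1_0,
\end{equation}
along almost every geodesic of $M_1$. If~\eqref{eq:V} holds in $M$, then it also holds with $\gamma$ running over all geodesic segments in $\R^n$ of any fixed length.
\end{lemma}

\begin{proof}
For large $k$, the function $e^{k\abs x^2}$ has second derivative at least $c>0$ along unit speed geodesics near $\partial M$. Hence $\partial M_1$ is strictly convex, and a geodesic that leaves $M$ leaves $M_1$ before it can return. A geodesic of $M_1$ spends time $O(\sqrt r)$ within distance $r\le r_0$ of $\partial M$. The exit times from $M$ and $M_1$ are continuous and bounded on unit vectors.

Inside $M$, \eqref{eq:index} follows from (3) and the boundedness of $\mathcal R$. Let $\gamma$ be a geodesic of $M_1$ and let $W\in H^1_0$. In a parallel frame write $W=W_0+L$, where $L$ is continuous, equals $W$ outside $M$, and is affine inside $M$. Then $\norm{D_tW}^2=\norm{D_tW_0}^2+\norm{D_tL}^2$ and $\norm{L}_{L^\infty}\le Cr_0^{1/4}\norm{D_tW}$. Therefore
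\[
\Ind_\gamma(W)\ge c\norm{D_tW_0}^2+\norm{D_tL}^2-Cr_0^{1/4}\norm{D_tW}^2,
\]
which gives~\eqref{eq:index} for small $r_0$.

A segment of fixed length passes through $\{\abs x\le1+r_0/2\}$ a bounded number of times. It therefore spends time $O(\sqrt r)$ within distance $r$ of $\partial M$. Further away from $\partial M$ we use~\eqref{eq:V} inside $M$ and smoothness outside.
\end{proof}

For $z\in TM_1$ with $v\ne0$, let $[-\tau_-(z),\tau_+(z)]$ be the interval during which the orbit stays over $M_1$. In the regularity step, the absence of conjugate points enters only through the next lemma.

\begin{lemma}
\label{lem:jacobi}
There is $c>0$ such that the following holds for almost every $z\in TM_1$. Let $\Psi(t)$ solve $\dot\Psi=DX(\varphi_tz)\Psi$ with $\Psi(0)=\mathrm{Id}$. Given $\zeta=(\xi,\eta)\in\R^{2n}$, write $\Psi(t)^{-T}\zeta=(\xi(t),\eta(t))$. Then $\abs{\eta(t)}\ge c\abs\eta$ either on all of $[0,\tau_+]$ or on all of $[-\tau_-,0]$.
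\end{lemma}

\begin{proof}
The solutions of the linearized equation are the pairs $(Y,\dot Y)$, where $Y$ is a Jacobi field. The quantity $\xi(t)\cdot Y+\eta(t)\cdot\dot Y$ is constant in $t$. So is the Wronskian $\jap{J,D_tY}_g-\jap{D_tJ,Y}_g$ of two Jacobi fields, which is a nondegenerate form. Hence the two agree for some Jacobi field $J$ and all $Y$. Comparing the coefficients of $\dot Y$ gives $\eta(t)=gJ(t)$.

We may reparametrize to unit speed. Let $-\tau_-\le t_-\le0\le t_+\le\tau_+$. On $[t_-,t_+]$ write $J=L+W$, where $L$ is affine in a parallel frame and $W(t_\pm)=0$. The Jacobi equation gives $\Ind_\gamma(W)=\int\jap{\mathcal RL,W}_g\,\der t$. By~\eqref{eq:index} we get $\norm W_{L^\infty}\le C\norm L_{L^\infty}$. Thus $\abs{J(0)}\le C\max_\pm\abs{J(t_\pm)}$, and the claim follows.
\end{proof}

\subsection{Function spaces}

We write $Z=(y,w)$ for increments of $z=(x,v)$ and $\zeta=(\xi,\eta)$ for the dual variables. The letters $\lambda,\mu,\nu,R,\Lambda$ denote integer powers of two. Fix $\beta\in C_c^\infty(\R^n)$ with $\beta=1$ on $\{\abs\xi\le1\}$ and $\supp\beta\subset\{\abs\xi\le2\}$. Put
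\[
S_\lambda=\beta(D_x/\lambda),\quad P_\lambda=S_\lambda-S_{\lambda/2},\quad Q_\nu=\beta(D_v/\nu)-\beta(2D_v/\nu).
\]
Define subsets of $\R^{2n}$ by $\Omega_1=\{\abs v\le1\}$ and $\Omega_R=\{R/2<\abs v\le R\}$ for $R\ge2$. For an exponent $1\le q\le2$ and $R\ge1$ we use the norms
\[
\norm h_R=R^{1-n/q}\norm h_{L^q(\Omega_R)},\qquad\norm h^*_R=\norm{\rho_Rh}_{L^q(\R^{2n})},
\]
where $\rho_R(v)=\jap v^{1-n/q}\big(\jap v/R+R/\jap v\big)^{-4}$. They satisfy
\begin{equation}
\label{eq:norms}
\norm h_R\lesssim\norm h_R^*\lesssim\sum_{R'\ge1}\Big(\frac R{R'}+\frac{R'}R\Big)^{-4}\norm h_{R'}.
\end{equation}
We have $\rho_R(v)\lesssim\jap w^{n+4}\rho_R(v-w)$, and the flow preserves $\abs v_g$ and the Liouville measure. Hence, uniformly in $R$ and $t$,
\begin{equation}
\label{eq:bounded}
\norm{K*h}_R^*\lesssim\norm{\jap w^{n+4}K}_{L^1}\norm h_R^*,\qquad\norm{h\circ\varphi_t}_R^*\lesssim\norm h_R^*.
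\end{equation}

\subsection{Geodesic X-ray transforms}

For $f\in L^1(M)$, the transform $If$ is the function on $\partial_{\mathrm{in}}SM$ given by the integrals of $f$ over maximal geodesics. For $h\in C(\partial_{\mathrm{in}}SM)$ let $h^\sharp\in C(SM)$ be its extension that is constant along geodesics. For a finite measure $f$ on $M$ we define the measure $If$ by
\[
\jap{If,h}=\int_M\int_{S_xM}h^\sharp(x,v)\,\der S_x(v)\,\der f(x).
\]
By Santal\'o's formula this extends the first definition when a function $f$ is identified with $f\,\der\mathrm{Vol}_g$. It is enough to consider real $f$. For a function $f$ on $M_1$ we put
\[
u^f(z)=\int_{-\tau_-(z)}^0f(x(t))\,\der t,\qquad(x(t),v(t))=\varphi_tz.
\]

\begin{definition}
A \emph{null solution} is a signed Radon measure $u$ on $\R^{2n}$ that is supported in $M\times\R^n$, is homogeneous of degree $-1$ in $v$ as a distribution, and is such that the distribution
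\[
Xu=\dive_x(vu)+\dive_v(Fu)-(\dive_vF)u
\]
does not depend on $v$.
\end{definition}

By homogeneity, $\abs u(\{\abs v\le r\})=Cr^{n-1}$. In particular $u$ is tempered.

\begin{lemma}
\label{lem:null}
If $f$ is a finite measure with $If=0$, then there is a null solution $u$ with $Xu=(\det g)^{-1/2}f$. If $f$ is a function, then $u=u^f$ on $TM_1$.
\end{lemma}

\begin{proof}
For $\phi\in C_c(\R^{2n})$ set
\[
\int\phi\det g\,\der u=\int_M\int_{\R^n}\int_0^{\tau_+(x,v)}\phi(\varphi_t(x,v))\,\der t\,\sqrt{\det g(x)}\,\der v\,\der f(x).
\]
The innermost integral is $O(1/\abs v)$ and has bounded support in $v$. Since $n\ge2$, this defines a Radon measure, and scaling shows that it is homogeneous of degree $-1$.

Suppose that $\phi$ vanishes over $M$. Then the innermost integral only sees the orbit after it has left $M$, so it is constant along orbits over $M$. After integration over the speed, the right side takes the form $\jap{If,h}$, which is zero. Thus $u$ is supported over $M$.

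For $\phi\in C^1_c$ supported over the interior of $M_1$ we get
\[
\int(X\phi)\det g\,\der u=-\int_M\int_{\R^n}\phi\sqrt{\det g}\,\der v\,\der f.
\]
This is the claimed equation, because $\dive(\det g\,X)=0$. The last statement follows from Fubini's theorem and the invariance of the Liouville measure.
\end{proof}

\subsection{The Pestov inequality}

\begin{lemma}
\label{lem:pestov}
Let $(M,g)$ be simple and let $\mathcal S=\{x\in M_1,\ r_1\le\abs v_g\le r_2\}$ with $0<r_1<r_2$. Suppose that $h\in C^\infty(\R^{2n})$ vanishes for $x$ outside a compact subset of the interior of $M_1$. Then, with norms in $L^2(\mathcal S)$,
\[
\norm h\lesssim\norm{\nabla_vXh},\qquad\norm{\nabla h}\lesssim\norm{\nabla_vXh}+\norm{v\cdot\nabla_vh}.
\]
\end{lemma}

\begin{proof}
Let $\nabla^{\mathrm v}$ and $\nabla^{\mathrm h}$ be the vertical and horizontal gradients on $SM_1$. For smooth metrics we have $\nabla^{\mathrm h}=\nabla^{\mathrm v}X-X\nabla^{\mathrm v}$, and the Pestov identity
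\[
\norm{\nabla^{\mathrm v}Xh}^2=\norm{X\nabla^{\mathrm v}h}^2-(\mathcal R\nabla^{\mathrm v}h,\nabla^{\mathrm v}h)+(n-1)\norm{Xh}^2
\]
holds in $L^2(SM_1)$; see~\cite[Section 2]{PSU15}. Both formulas pass to $g\in C^{1,1}$ by mollifying the metric, as in~\cite{IK}. Indeed, $h$ is fixed and smooth, the curvatures converge boundedly almost everywhere, and all other terms involve only $g$ and $\partial g$.

We integrate~\eqref{eq:index} over the geodesics and use the Poincar\'e inequality along them. This shows that $\nabla^{\mathrm v}Xh$ controls $X\nabla^{\mathrm v}h$, $\nabla^{\mathrm v}h$, $Xh$ and $h$. It then controls $\nabla^{\mathrm h}h$ as well. By scaling the same holds on each level set $\abs v_g=r$, and we integrate over $r$. The only derivative not accounted for is the radial one.
\end{proof}

\section{Regularity for the transport equation}

We cut a null solution into dyadic blocks and estimate each block by following the geodesic flow. The source $Xu$ has frequency $\eta=0$, so it is invisible to a kernel whose frequencies avoid $\eta=0$. We always move in the direction of time in which this remains true. The last subsection is independent of the others and is needed only for Theorem~\ref{thm:c11}.

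\subsection{Dyadic blocks}

Let $u$ be a null solution. Homogeneity gives
\begin{equation}
\label{eq:scaling}
Q_\nu u(x,v)=\nu\,(Q_1u)(x,\nu v),
\end{equation}
so it suffices to study $Q_1u$ at all speeds. For $1\le R\le\lambda$ define
\[
u_{\lambda,R}=\begin{cases}P_\lambda Q_1u,&\lambda>R,\\ S_RQ_1u,&\lambda=R,\end{cases}\qquad a_q(\lambda,R)=\norm{u_{\lambda,R}}_R.
\]
These numbers are finite, and $a_1\lesssim1$ because $u$ is a measure. Note that $S_\lambda=S_\lambda S_{R'}$ for $\lambda<R'$, and that convolutions in $x$ act boundedly on each $L^q(\Omega_{R'})$. Hence for all $\lambda,R'\ge1$, with $\bar\lambda=\max(\lambda,R')$,
\begin{equation}
\label{eq:blocks}
\norm{P_\lambda Q_1u}_{R'}\lesssim a_q(\bar\lambda,R'),\qquad\norm{S_\lambda Q_1u}_{R'}\lesssim\sum_{R'\le\mu\le\bar\lambda}a_q(\mu,R').
\end{equation}

\begin{lemma}
\label{lem:bernstein}
Let $1\le q\le\tilde q\le2$ and $0\le\sigma\le1$. If $a_q\lesssim\lambda^{-\sigma}$, then $a_{\tilde q}\lesssim\lambda^{2n(1/q-1/\tilde q)-\sigma}$. If $a_2\lesssim\lambda^{-\sigma}$, then $u\in H^s_\loc(\{v\ne0\})$ for $s<\sigma$.
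\end{lemma}

\begin{proof}
By~\eqref{eq:norms} and~\eqref{eq:blocks} we have $\norm{u_{\lambda,R}}^*_R\lesssim\lambda^{-\sigma}$ in the exponent $q$. The block is reproduced by convolution with $\lambda^nk(\lambda y,w)$ for a fixed Schwartz function $k$. Young's inequality with the weight $\rho_R$ costs $\lambda^{n(1/q-1/\tilde q)}$. The change of normalization costs $R^{n(1/q-1/\tilde q)}$. This proves the first claim.

Now let $q=2$. By the same reproducing formula, an $x$-derivative of a block costs $\lambda$ and a $v$-derivative costs a constant. We have $u=\sum_\nu Q_\nu u$, because $\beta(D_v/\nu)u=\nu(\beta(D_v)u)(x,\nu v)$ tends to zero as $\nu\to0$. With $R=\max(1,\nu)$, formula~\eqref{eq:scaling} gives
\[
Q_\nu u(x,v)=\sum_{\lambda\ge R}\nu\,u_{\lambda,R}(x,\nu v).
\]
Multiply a term by a cutoff in $v$ with compact support away from zero. The result has $L^2$ norm $O(\min(1,\nu)\lambda^{-\sigma})$ and $H^1$ norm $O(\min(1,\nu)\lambda^{1-\sigma})$. For $\nu<1$ this uses the Sobolev embedding in $v$. By interpolation the double sum converges in $H^s$ for $0\le s<\sigma$.
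\end{proof}

From here through Lemma~\ref{lem:long} we fix
\begin{equation}
\label{eq:parameters}
1<q<2,\qquad0<s<1,\qquad0<\theta<\min\Big(\frac14,\frac nq-1\Big).
\end{equation}
For a truncation parameter $N\ge1$ put
\[
b(\lambda,R)=\Big(\frac\lambda R\Big)^\theta\max\big(\lambda^{-s},N^{-1}\lambda^{1/2}\big),\qquad\lambda\ge R,
\]
and $b(\lambda,R)=b(R,R)$ for $\lambda<R$. We have $b(\lambda,R')\le(R/R'+R'/R)\,b(\lambda,R)$, and
\begin{equation}
\label{eq:envelope}
(\mu/\lambda)^{-s}\le\frac{b(\mu,R)}{b(\lambda,R)}\le(\mu/\lambda)^{3/4},\qquad R\le\lambda\le\mu.
\end{equation}
We assume that
\begin{equation}
\label{eq:A}
a_q(\lambda,R)\le A\,b(\lambda,R)\quad\text{for all }1\le R\le\lambda.
\end{equation}
No constant below depends on $A$, $N$, $\lambda$ or $R$.

\begin{lemma}
\label{lem:envelope}
For $1\le R\le\lambda$ and every $\nu$,
\[
\norm{P_\lambda Q_\nu u}_R^*\le C_\nu A\,b(\lambda,R),\qquad\norm{S_\lambda Q_\nu u}_R^*\le C_\nu A\,(\lambda/R)^s\,b(\lambda,R).
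\]
If $1\le\nu\le\lambda/R$, then $\norm{P_\lambda Q_\nu u}_R^*\le CA\,\nu^{-\theta}b(\lambda,R)$ with $C$ independent of $\nu$.
\end{lemma}

\begin{proof}
By~\eqref{eq:blocks} and~\eqref{eq:envelope},
\[
\norm{P_\lambda Q_1u}_{R'}\lesssim A\,b(\lambda,R'),\qquad\norm{S_\lambda Q_1u}_{R'}\lesssim A\max(1,\lambda/R')^s\,b(\lambda,R').
\]
Summing in~\eqref{eq:norms} gives the first two bounds for $\nu=1$, and~\eqref{eq:scaling} gives them for other $\nu$.

Let $1\le\nu\le\lambda/R$. For $R'>1$ we have $\norm{P_\lambda Q_\nu u}_{R'}=\norm{P_\lambda Q_1u}_{\nu R'}\lesssim A\,b(\lambda,\nu R')$. The same bound holds for $R'=1$, since $\theta<n/q-1$ and
\[
\norm{P_\lambda Q_\nu u}_1\le\sum_{1\le R''\le\nu}(R''/\nu)^{n/q-1}\norm{P_\lambda Q_1u}_{R''}\lesssim A\,b(\lambda,\nu).
\]
Now~\eqref{eq:norms} gives $\norm{P_\lambda Q_\nu u}_R^*\lesssim A\,b(\lambda,\nu R)=A\nu^{-\theta}b(\lambda,R)$.
\end{proof}

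\subsection{Transport of kernels}

Fix an orbit $z(t)=(x(t),v(t))=\varphi_tz$ and a bounded measurable $n\times2n$ matrix function $B(t)$. Let $\Psi(t)$ be the fundamental matrix of the system $\dot y=w$, $\dot w=B(t)Z$, with $\Psi(0)=\mathrm{Id}$. For a Schwartz function $K$ on $\R^{2n}$ put $K_t=K\circ\Psi(t)^{-1}/\det\Psi(t)$. Then $\supp\hat K_t=\Psi(t)^{-T}\supp\hat K$.

\begin{lemma}
\label{lem:transport}
Suppose that $\hat K_t(\xi,0)=0$ for all $\xi$ and all $t$ between $0$ and $T$. Then
\[
(K*u)(z)=(K_T*u)(z(T))-\int_0^T(G_t*u)(z(t))\,\der t,
\]
where $G_t=\dive_w(K_tE_t)$ and $E_t(Z)=F(z(t))-F(z(t)-Z)-B(t)Z$.
\end{lemma}

\begin{proof}
We have $\partial_tK_t=-\dive_Z\big((w,BZ)K_t\big)$. Therefore, with integrals read as distributional pairings,
\[
\frac{\der}{\der t}(K_t*u)(z(t))=\int K_t(Z)\big(X(z(t))-(w,BZ)\big)\cdot(\nabla u)(z(t)-Z)\,\der Z.
\]
The vector in parentheses equals $X(z(t)-Z)+(0,E_t(Z))$. The first summand contributes $K_t*Xu$. This vanishes, because $\int K_t\,\der w=0$ and $Xu$ does not depend on $v$. In the second we integrate by parts in $w$.
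\end{proof}

The function $E_t$ is a polynomial in $w$. Consequently \emph{the $w$-frequencies of $G_t$ lie among those of $K_t$}. To estimate $G_t*u$ we write
\[
\jap Z_\lambda=1+\lambda\abs y+\abs w,\qquad\Phi(Z)=\lambda^n\jap Z_\lambda^{-10n}.
\]

\begin{lemma}
\label{lem:error}
Let $1\le R\le\lambda$ and $\Lambda\ge2$. There is a function $\mathcal M\ge0$ on $\R^{2n}$ with
\[
\norm{\mathcal M}_R^*\le C_\Lambda A\,(\lambda/R)^s\,b(\lambda,R),\qquad\mathcal M(z+Z)\le\jap Z_\lambda^{10n}\mathcal M(z),
\]
and with the following property. Let $G$ be Lipschitz in $y$ and Schwartz in $w$, with $w$-frequencies in $\Lambda^{-1}\le\abs\eta\le\Lambda$. Suppose that $\abs G+\lambda^{-1}\abs{\nabla_yG}\le e\Phi$ for a function $0\le e\le1$. Then
\[
\abs{G*u}\le\Big(\int e\Phi\,\der Z\Big)^{1-1/q}\mathcal M.
\]
\end{lemma}

\begin{proof}
We have $G*u=G*\tilde u$, where $\tilde u=\sum_{1/\Lambda\le\nu\le\Lambda}Q_\nu u$. Write $P_\mu=\mu^{-1}\dive_xT_\mu P_\mu$, where the $T_\mu$ are vector-valued convolutions in $x$ whose kernels are bounded in $L^1$. Then
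\[
G*u=G*S_\lambda\tilde u+\sum_{\mu>\lambda}\mu^{-1}\,\nabla_yG*T_\mu P_\mu\tilde u.
\]
By H\"older's inequality the last claim holds with
\[
\mathcal M=\big(\Phi*\abs{S_\lambda\tilde u}^q\big)^{1/q}+\sum_{\mu>\lambda}\frac\lambda\mu\big(\Phi*\abs{T_\mu P_\mu\tilde u}^q\big)^{1/q}.
\]
The bound for $\mathcal M(z+Z)$ is inherited from $\Phi$. Finally, $\norm{(\Phi*\abs h^q)^{1/q}}_R^*\lesssim\norm h_R^*$. The norm bound thus follows from Lemma~\ref{lem:envelope}, and the series converges by~\eqref{eq:envelope}.
\end{proof}

In our applications $K_t=\lambda^nk_t(\lambda y,w)$, where $k_t$ stays in a bounded subset of the Schwartz space. In that case
\begin{equation}
\label{eq:G}
\abs{G_t}+\lambda^{-1}\abs{\nabla_yG_t}\lesssim[E_t]\,\jap Z_\lambda^{-2}\,\Phi,
\end{equation}
where $[E]=\abs E+\abs{\nabla_wE}+\lambda^{-1}\abs{\nabla_yE}+\lambda^{-1}\abs{\nabla_y\nabla_wE}$.

\subsection{Short and long times}

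If $R$ is much smaller than $\lambda$, a short time suffices to raise the $v$-frequency of a block. The factor $R^{-\theta}$ in $b$ turns this into a gain.

\begin{lemma}
\label{lem:short}
There is $\kappa\in(0,1)$ such that $a_q(\lambda,R)\le\frac12A\,b(\lambda,R)$ whenever $R\le\kappa\lambda$.
\end{lemma}

\begin{proof}
Let $\Lambda\ge4$ and suppose that $8\Lambda R\le\lambda$. Split the symbol of $P_\lambda Q_1$ smoothly into two pieces, supported where $\xi\cdot\eta\le\frac12\abs\xi\abs\eta$ and where $\xi\cdot\eta\ge-\frac12\abs\xi\abs\eta$. Let $K$ be the kernel of the first piece. We use Lemma~\ref{lem:transport} with $B=0$ and $T=\Lambda/\lambda$. The second piece is treated in the same way with $T=-\Lambda/\lambda$.

Here $K_t(y,w)=K(y-tw,w)$. Its frequencies are the points $(\xi,\eta-t\xi)$ with $(\xi,\eta)\in\supp\hat K$, and
\[
\abs{\eta-t\xi}^2\ge\tfrac12\big(\abs\eta^2+t^2\abs\xi^2\big),\qquad t\ge0.
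\]
So the $w$-frequencies of $K_t$ have size between $1/3$ and $4\Lambda$ for $0\le t\le T$. Those of $K_T$ have size between $\Lambda/3$ and $4\Lambda$. It follows that $K_T*u=\sum K_T*P_\mu Q_\nu u$, summed over $\lambda/2\le\mu\le2\lambda$ and $\Lambda/4\le\nu\le4\Lambda$. The norm $\norm{\jap w^{n+4}K_T}_{L^1}$ does not depend on $T$. Hence~\eqref{eq:bounded} and Lemma~\ref{lem:envelope} give
\[
\norm{(K_T*u)\circ\varphi_T}_R\le CA\,\Lambda^{-\theta}b(\lambda,R),
\]
where $C$ is independent of $\Lambda$.

For $z\in\Omega_R$ we have $\abs{v(t)}\lesssim R\le\lambda$. As $\Gamma$ is Lipschitz, this gives $[E_t]\lesssim R\jap Z_\lambda^2$. By~\eqref{eq:G} and Lemma~\ref{lem:error}, applied with $4\Lambda$, the integral term is at most $C_\Lambda R\int_0^T\mathcal M(\varphi_tz)\,\der t$. Minkowski's inequality and~\eqref{eq:bounded} now yield
\[
a_q(\lambda,R)\le\big(C\Lambda^{-\theta}+C_\Lambda(R/\lambda)^{1-s}\big)A\,b(\lambda,R).
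\]
We choose first $\Lambda$ large and then $\kappa$ small.
\end{proof}

The remaining blocks are transported all the way out of the manifold.

\begin{lemma}
\label{lem:long}
Suppose that $(M,g)$ is simple and satisfies~\eqref{eq:V}. There are $\lambda_0$ and $C$ such that
\[
a_q(\lambda,R)\le\tfrac12A\,b(\lambda,R)+C\lambda^{-1}
\]
whenever $\lambda\ge\lambda_0$ and $\kappa\lambda\le R\le\lambda$.
\end{lemma}

\begin{proof}
Constants may now depend on $\kappa$ and $u$, and we take $\lambda$ large. Fix $C_1$ so that $\tau_\pm\le C_1/R$ on $\Omega_R\cap TM_1$. In the coordinates $(\lambda x,v)$, the field $X$ has Lipschitz constant $O(R)$ where $\abs v\lesssim R$. So in these coordinates the flow and its linearization are uniformly bi-Lipschitz there for $\abs t\le C_1/R$.

\emph{Step 1: a pointwise bound.} Write $u_{\lambda,R}=K*u$. The measure $u$ is supported over $M$, and $K$ decays rapidly at the scale $1/\lambda$ in $y$. Hence the region $x\notin M_1$ contributes $O(\lambda^{-1})$ to $a_q(\lambda,R)$.

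On $\supp\hat K$ we have $\abs\xi\le2\lambda$ and $\frac12\le\abs\eta\le2$. We split $K$ into a bounded number of pieces by a fixed fine partition of unity in $(\xi/\lambda,\eta)$. Let $z\in\Omega_R\cap TM_1$ be a point at which Lemma~\ref{lem:jacobi} holds, and take $B(t)=DF(z(t))$. The quantity $\eta(t)$ is linear in $(\xi/\lambda,\eta)$ with bounded coefficients. So for each piece there is $T\in\{\tau_+(z),-\tau_-(z)\}$ such that $c\le\abs{\eta(t)}\le C$ on its whole frequency support for all $t$ between $0$ and $T$. We apply Lemma~\ref{lem:transport} to each piece with its own $T$. The end terms are $O(\lambda^{-2})$, because $x(T)\in\partial M_1$.

Writing $(x,v)$ for $z(t)$, we have
\begin{align*}
E_t(Z)={}&\big(\Gamma(x-y)-\Gamma(x)+\partial\Gamma(x)y\big)(v,v)\\
&-2\big(\Gamma(x-y)-\Gamma(x)\big)(v,w)+\Gamma(x-y)(w,w).
\end{align*}
Therefore $[E_t]\lesssim\big(R\,d(x,y)+1\big)\jap Z_\lambda^2$, where
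\[
d(x,y)=\abs{\partial\Gamma(x-y)-\partial\Gamma(x)}+\int_0^1\abs{\partial\Gamma(x-\sigma y)-\partial\Gamma(x)}\,\der\sigma
\]
is bounded. Put $\mathcal D(x)=\int\big(d(x,y)+R^{-1}\big)\Phi(Z)\,\der Z$ and
\[
\eps(z)=R\int_{\abs t\le C_1/R}\mathcal D(x(t))\,\der t,\qquad\mathcal N(z)=R\int_{\abs t\le C_1/R}\mathcal M(z(t))^q\,\der t.
\]
By~\eqref{eq:G}, Lemma~\ref{lem:error} and H\"older's inequality in $t$,
\begin{equation}
\label{eq:pointwise}
\abs{u_{\lambda,R}(z)}\lesssim\lambda^{-2}+\eps(z)^{1-1/q}\mathcal N(z)^{1/q}
\end{equation}
for almost every $z\in\Omega_R\cap TM_1$.

\emph{Step 2: $\eps$ is small on average.} Cover $\Omega_R\cap TM_1$ by disjoint boxes with sides $1/\lambda$ in $x$ and $1$ in $v$. Let $(x_0(t),v_0(t))$ be the orbit of the centre of one box. The flow maps the box into $B(x_0(t),C/\lambda)\times B(v_0(t),C)$ and distorts volume by a bounded factor. So the mean of $\mathcal D(x(t))$ over the box is at most a constant times the mean of $\mathcal D$ over $B(x_0(t),C/\lambda)$.

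For $H\ge1$, split the integral defining $\mathcal D$ at $\abs y=H/\lambda$. This bounds the last mean by
\[
C_H\MO_{(C+H)/\lambda}(\partial\Gamma)(x_0(t))+C/H+C/R.
\]
We have $\MO_r(\partial\Gamma)\lesssim\MO_r(\partial^2g)+r$. Integrate in $t$, use Lemma~\ref{lem:extension}, and let first $\lambda\to\infty$ and then $H\to\infty$. We find that the mean of $\eps$ over a box tends to zero as $\lambda\to\infty$, uniformly over the boxes. By Jensen's inequality so does the mean of $\eps^{q-1}$.

\emph{Step 3: summation.} The function $\mathcal N$ varies by at most a bounded factor on each box. This follows from the bound for $\mathcal M(z+Z)$ and the Lipschitz bound for the flow. We raise~\eqref{eq:pointwise} to the power $q$ and integrate box by box. With~\eqref{eq:bounded} this gives
\[
a_q(\lambda,R)\le C\lambda^{-1}+o(1)\norm{\mathcal M}_R^*\le C\lambda^{-1}+o(1)A\,b(\lambda,R)
\]
as $\lambda\to\infty$, where $o(1)$ does not depend on $A$ or $N$.
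\end{proof}

\begin{remark}
\label{rem:open}
Step 2 is the only place where~\eqref{eq:V} is used. For a general $C^{1,1}$ metric, $\eps$ is bounded and is small on most boxes. We have not been able to exclude that the blocks concentrate on the other boxes.
\end{remark}

\subsection{Velocity averages}

\begin{lemma}
\label{lem:average}
Let $0\le\sigma<\frac12$, and let $h\in C^1(\R^{2n})$ be supported in a fixed compact set. Then
\[
\Big\lVert\int h\,\der v\Big\rVert_{H^\sigma(\R^n)}\le C\big(\norm h_{L^2}+\norm{Xh}_{L^2}\big),
\]
where $C$ depends on $g$ only through the Lipschitz norm of $\Gamma$.
\end{lemma}

\begin{proof}
Normalize so that $\norm h+\norm{Xh}=1$. For $\lambda\ge1$ let $h_\lambda$ be $P_\lambda h$, mollified in $v$ at the scale $1/\lambda$ with a compactly supported kernel. All $h_\lambda$ are supported in a fixed ball in $v$, and we cut off $F$ smoothly outside that ball. Then $\norm{h_\lambda}\lesssim1$ and $\norm{\nabla h_\lambda}\lesssim\lambda$. Moreover $\norm{Xh_\lambda}\lesssim1$ by Friedrichs' lemma, since $X$ is Lipschitz.

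Let $\mathcal B=\sum_j\partial_{x_j}\mathcal B_j$ with $\mathcal B_j=\partial_{v_j}\jap{D_v}^{-1}$. This operator is symmetric and $\norm{\mathcal Bh_\lambda}\lesssim\lambda$. As $X^*=-X-\dive X$, it follows that $([\mathcal B,X]h_\lambda,h_\lambda)=O(\lambda)$. Next,
\[
[\mathcal B,F\cdot\nabla_v]=\sum_j\Big(\mathcal B_j(\partial_{x_j}F)\cdot\nabla_v+[\mathcal B_j,F\cdot\nabla_v]\partial_{x_j}\Big).
\]
The operators $\mathcal B_j$ and $[\mathcal B_j,F\cdot\nabla_v]$ have order zero in $v$, uniformly in $x$. So this part also contributes $O(\lambda)$. Finally, $-[\mathcal B,v\cdot\nabla_x]$ is the Fourier multiplier
\[
\frac{\abs\xi^2}{\jap\eta}-\frac{(\xi\cdot\eta)^2}{\jap\eta^3}\ge\frac{\abs\xi^2}{\jap\eta^3}.
\]
Hence $\norm{\jap{D_v}^{-3/2}h_\lambda}\lesssim\lambda^{-1/2}$. Pairing with a fixed cutoff in $v$ gives $\norm{P_\lambda\int h\,\der v}_{L^2}\lesssim\lambda^{-1/2}$. Summing over $\lambda$ proves the claim.
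\end{proof}

\begin{lemma}
\label{lem:gain}
Let $(M,g)$ be simple, and let $0\le\sigma<\frac12$ and $\sigma\le s\le1$. If $f\in H^{s-\sigma}(\R^n)$ is supported in $M$, then $u^f\in H^s_\loc$ on $\operatorname{int}M_1\times(\R^n\setminus0)$.
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth cutoff with compact support in this open set, and let $\psi\in C_c^\infty(\operatorname{int}M_1)$ equal $1$ on $M$. By interpolation and density it suffices to show that
\[
\norm{\chi u^{\psi f}}_{L^2}\lesssim\norm f_{H^{-\sigma}},\qquad\norm{\chi\nabla u^{\psi f}}_{L^2}\lesssim\norm f_{H^{1-\sigma}}
\]
for Schwartz functions $f$. The constants below depend on $g$ only through its $C^{1,1}$ norm, its ellipticity and the maximal length of a geodesic in $M_1$. These stay under control when $g$ is mollified, and $u^{\psi f}$ converges. We may therefore assume that $g$ is smooth.

Each of $Y=u^{\psi f}$ and $Y=\nabla u^{\psi f}$ vanishes near the inward boundary of $TM_1\setminus0$ and solves a system $XY+\mathcal AY=\mathcal F(x)$. In the first case $\mathcal A=0$ and $\mathcal F=\psi f$. In the second, $\mathcal A=(DX)^T$ and $\mathcal F=(\nabla(\psi f),0)$.

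Given a smooth $\phi$, let $H$ solve $-XH+\mathcal A^TH=\chi\phi$ with zero data on the outward boundary. Then $H$ is supported where $\abs v$ is comparable to $1$, and Gr\"onwall's inequality gives $\norm H_{L^2}+\norm{XH}_{L^2}\lesssim\norm\phi_{L^2}$. Let $\psi_1\in C_c^\infty(\operatorname{int}M_1)$ equal $1$ on $\supp\psi$. Integration by parts gives
\[
\int\chi Y\cdot\phi\,\det g\,\der x\,\der v=\int\mathcal F\cdot\Big(\int\psi_1H\det g\,\der v\Big)\der x.
\]
By Lemma~\ref{lem:average} the right side is $O(\norm{\mathcal F}_{H^{-\sigma}}\norm\phi_{L^2})$.
\end{proof}

\section{Proofs of main theorems}

We now combine the estimates of the previous two sections.

\begin{proof}[Proof of Theorem~\ref{thm:regularity}]
We first claim that, for parameters as in~\eqref{eq:parameters},
\begin{equation}
\label{eq:improve}
a_q\lesssim\lambda^{1/2}\quad\Longrightarrow\quad a_q\lesssim\lambda^{\theta-s}.
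\end{equation}
Under the hypothesis, $A=\sup a_q/b$ is finite for each $N$, and~\eqref{eq:A} holds. Lemmas~\ref{lem:short} and~\ref{lem:long} cover all but finitely many blocks, and $b\ge\lambda^{-1}$. Hence $A\le\frac12A+C$ with $C$ independent of $N$. Thus $a_q\le2Cb$, and letting $N\to\infty$ proves~\eqref{eq:improve}.

We know that $a_1\lesssim1$. Suppose that $a_q\lesssim1$, and let $q<\tilde q<2$ satisfy $1/q-1/\tilde q\le1/(4n)$. Lemma~\ref{lem:bernstein} gives $a_{\tilde q}\lesssim\lambda^{1/2}$, and~\eqref{eq:improve} with $s>\theta$ gives $a_{\tilde q}\lesssim1$. In finitely many steps we reach any $q<2$. By~\eqref{eq:improve} we then have $a_q\lesssim\lambda^{-\sigma}$ for all $1<q<2$ and $\sigma<1$.

Taking $q$ close to $2$ in Lemma~\ref{lem:bernstein}, we get $a_2\lesssim\lambda^{-\sigma}$ for all $\sigma<1$. The second part of that lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:vanishing}]
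Fix $\chi\in C_c^\infty(\R^n\setminus0)$ with $\chi=1$ on $\{1\le\abs v\le2\}$. Fix a shell $\mathcal S$ as in Lemma~\ref{lem:pestov} whose interior contains $M\times\supp\chi$. Let $u$ be a null solution such that $U=\chi(v)u$ lies in $H^{1-\delta}$, where $\delta\le\frac12$ is chosen below.

By homogeneity, $u$ agrees near $\mathcal S$ with $\mathcal TU$. Here $\mathcal Th=\sum_i\psi_i(v)\,c_ih(x,c_iv)$ is a finite sum with fixed smooth cutoffs $\psi_i$ and constants $c_i>0$. The operator $\mathcal T$ is bounded on $L^2$ and on $H^2$.

Let $j_\eps$ be a nonnegative even mollifier on $\R^{2n}$ supported in the ball of radius $\eps$, and put $u_\eps=j_\eps*u$. The commutator $\mathcal C_\eps h=X(j_\eps*h)-j_\eps*Xh$ has the two forms
\begin{align*}
\mathcal C_\eps h(z)&=\int j_\eps(Z)\big(X(z)-X(z-Z)\big)\cdot\nabla h(z-Z)\,\der Z\\
&=\int\Big(\nabla j_\eps(z-z')\cdot\big(X(z)-X(z')\big)+j_\eps(z-z')\dive X(z')\Big)h(z')\,\der z'.
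\end{align*}
Both $X$ and $\nabla_vX$ are locally Lipschitz. Differentiating the first and the second form in $v$ therefore gives
\[
\norm{\nabla_v\mathcal C_\eps h}_{L^2(\mathcal S)}\lesssim\eps\norm h_{H^2},\qquad\norm{\nabla_v\mathcal C_\eps h}_{L^2(\mathcal S)}\lesssim\eps^{-1}\norm h_{L^2}.
\]
As $j_\eps*Xu$ does not depend on $v$, we have $\nabla_vXu_\eps=\nabla_v\mathcal C_\eps\mathcal TU$ on $\mathcal S$ for small $\eps$. Splitting $U$ at the frequency $\jap\zeta=1/\eps$, we obtain
\begin{equation}
\label{eq:defect}
\norm{\nabla_vXu_\eps}^2_{L^2(\mathcal S)}\lesssim\Delta(\eps)\coloneqq\int m_\eps\abs{\hat U}^2\,\der\zeta,\qquad m_\eps=\min\big(\eps^2\jap\zeta^4,\eps^{-2}\big).
\end{equation}

Euler's relation gives $v\cdot\nabla_vu_\eps=-u_\eps+\dive_w(wj_\eps)*u$, which is $O(\norm U_{L^2})$ in $L^2(\mathcal S)$. By Friedrichs' lemma, $\nabla(j_\eps*U)-\chi\nabla u_\eps$ is $O(\norm U_{L^2})$ in $L^2$. Moreover $\hat\jmath_\eps\ge\frac12$ for $\abs\zeta\le1/\eps$. Lemma~\ref{lem:pestov} and~\eqref{eq:defect} thus yield
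\begin{equation}
\label{eq:hole}
\int_{\jap\zeta\le1/\eps}\jap\zeta^2\abs{\hat U}^2\,\der\zeta\le C_0\Delta(\eps)+C_0\norm U_{L^2}^2
\end{equation}
for all small $\eps$. The constant $C_0$ does not depend on $u$ or $\delta$.

For small $\eps_1$, integrate~\eqref{eq:hole} against the probability measure $2\delta(\eps/\eps_1)^{2\delta}\,\der\eps/\eps$ on $(0,\eps_1)$. The left side becomes
\[
\mathcal E(\eps_1)=\int\jap\zeta^2\min\big(1,(\eps_1\jap\zeta)^{-2\delta}\big)\abs{\hat U}^2\,\der\zeta,
\]
which is finite because $U\in H^{1-\delta}$. The average of $m_\eps$ is at most
\[
2\delta\Big(\frac1{2+2\delta}+\frac1{2-2\delta}\Big)\jap\zeta^2\min\big(1,(\eps_1\jap\zeta)^{-2\delta}\big),
\]
and the numerical factor is at most $3\delta$. Hence $\mathcal E(\eps_1)\le3C_0\delta\,\mathcal E(\eps_1)+C_0\norm U_{L^2}^2$. We choose $\delta=\min(\frac12,\frac1{6C_0})$, absorb the first term, and let $\eps_1\to0$. This shows that $U\in H^1$.

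Now $m_\eps\le\jap\zeta^2$ and $m_\eps\to0$ pointwise, so $\Delta(\eps)\to0$ by dominated convergence. The first inequality of Lemma~\ref{lem:pestov} and~\eqref{eq:defect} give $u_\eps\to0$ in $L^2(\mathcal S)$. By homogeneity, $u=0$ for $v\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measures}]
A $C^2$ metric satisfies~\eqref{eq:V}. Let $f$ be a finite measure with $If=0$, and let $u$ be the null solution from Lemma~\ref{lem:null}. By Theorem~\ref{thm:regularity} and Proposition~\ref{prop:vanishing}, $u$ vanishes for $v\ne0$. Since $Xu=(\det g)^{-1/2}f$, we conclude that $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:c11}]
Let $2\delta$ be the number from Proposition~\ref{prop:vanishing}, and let $f\in H^{1/2-\delta}(M)$ satisfy $If=0$. The exponent is below $\frac12$, so the zero extension of $f$ lies in $H^{1/2-\delta}(\R^n)$. We apply Lemma~\ref{lem:gain} with $\sigma=\frac12-\delta$ and $s=1-2\delta$. It shows that the null solution $u=u^f$ of Lemma~\ref{lem:null} belongs to $H^{1-2\delta}_\loc(\{v\ne0\})$. By Proposition~\ref{prop:vanishing}, $u$ vanishes for $v\ne0$, and hence $f=0$.
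\end{proof}

\end{document}
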